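\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\DV}{\mathcal{D}_V}
\newcommand{\DE}{\mathcal{D}_H}
\newcommand{\Klin}{\cK_{\mathrm{lin}}}
\newcommand{\Kcub}{\cK_{\mathrm{cub}}}
\newcommand{\Td}{T^\star_\diamond}
\newcommand{\pd}{\pi^\star_\diamond}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\defeq}{\coloneqq}
\newcommand{\kl}[2]{\mathrm{KL}(#1\,\|\,#2)}
\DeclareMathOperator{\proj}{proj}
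\DeclareMathOperator*{\argmin}{arg\,min}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the polyhedral guarantees for\\ mean-field variational inference via harmonic means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof of the guarantees of Jiang, Chewi, and Pooladian for mean-field variational inference. For a strongly log-concave and log-smooth target on $\R^d$, they showed that (1) the best product approximation is near the KL minimizer over an explicit polyhedral set, and (2) accelerated gradient descent finds that minimizer. Our new step is a comparison map, with slopes given by harmonic means, for which the entropy drops out of the error bound. The rates also improve. For condition number $\kappa$ and accuracy $\eps$, piecewise linear maps achieve the rate previously obtained with cubic splines, and the iteration count falls from $\widetilde O(\kappa^{5/2}d^{1/2}/\eps)$ to $\widetilde O(\kappa^{3/4}d^{1/4}/\eps^{1/2})$.
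\end{abstract}

\section{Introduction}

This paper gives a simpler proof of the main result of \citet{JCP}, cited below as JCP. That result is an end-to-end guarantee for mean-field variational inference (MFVI). Given a density $\pi\propto\exp(-V)$ on $\R^d$, MFVI asks for the product measure
\begin{align}\label{eq:mfvi}
    \pi^\star\in\argmin_{\mu\in\cP(\R)^{\otimes d}}\kl{\mu}{\pi}\,;
\end{align}
see \citet{BKM} for its role in statistics. We work throughout under the hypothesis of JCP:
\begin{enumerate}[label=$(\mathsf{WC})$,leftmargin=4em]
    \item\label{wc} $V\in C^2(\R^d)$ and $\ell I\preceq\nabla^2V\preceq LI$, with $\ell>0$. We write $\kappa\defeq L/\ell$.
\end{enumerate}

To make~\eqref{eq:mfvi} finite-dimensional, JCP write $\mu=T_\sharp\rho$, with $\rho$ the standard Gaussian, and restrict $T$ to a polyhedron generated by a finite dictionary $\cM$. Let $\pd$ solve the restricted problem. Their Theorem~5.9 bounds the size of $\cM$ needed for $\sqrt\ell\,W_2(\pd,\pi^\star)\le\eps$, both for a piecewise linear dictionary and for a higher-order one. Their Theorem~5.12 and Corollary~5.14 then bound the number of iterations of accelerated projected gradient descent.

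Most of the work lies in Theorem~5.9. Its proof controls the map $T^\star$ from $\rho$ to $\pi^\star$ using Caffarelli's contraction theorem, a comparison of means and modes, and the Monge--Amp\`ere equation. It then approximates $T^\star$ together with its Jacobian, and bounds the Wasserstein Hessian of the entropy along a geodesic. The entropy is the dominant error term, and cubic splines are brought in to reduce it.

\subsection*{Main contributions}

\paragraph*{Removing the entropy from the error bound.}
The excess KL divergence is the sum of a potential part and an entropy part. Over piecewise linear maps, the entropy part can be minimized exactly: on each cell, take as slope the harmonic mean of the derivative of $T^\star$. Call the resulting map $\hat T$. The KL minimizer does at least as well as $\hat T$ in the sum, and no better in the entropy part, so it does at least as well in the potential part. This gives
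\begin{align*}
    W_2(\pd,\pi^\star)\le\sqrt\kappa\,\|\hat T-T^\star\|_{L^2(\rho)}\,,
\end{align*}
and the entropy never has to be estimated. The regularity needed to bound the right side follows from one identity, which says that an increasing transport map preserves the masses of half-lines. Neither Caffarelli's theorem nor Wasserstein calculus is used.

\paragraph*{Sharper rates.}
With the same dictionaries, every exponent is at most the original one. Up to logarithmic factors, the bounds are as follows.
\begin{center}
\begin{tabular}{lll}
\toprule
 & JCP & This paper\\
\midrule
$|\cM|$, piecewise linear & $\kappa^{2}d^{3/2}/\eps$ & $\kappa^{1/4}d^{5/4}/\eps^{1/2}$\\
$|\cM|$, higher-order & $\kappa^{3/2}d^{5/4}/\eps^{1/2}$ & $\kappa^{3/4}d^{5/4}/\eps^{1/2}$\\
Iterations & $\kappa^{5/2}d^{1/2}/\eps$ & $\kappa^{3/4}d^{1/4}/\eps^{1/2}$\\
\bottomrule
\end{tabular}
\end{center}
Our first bound is already below both dictionary sizes of JCP. We treat the higher-order dictionary only in order to recover their theorem in full. As in their Corollary~5.14, the iteration count assumes exact gradients and projections. We do not revisit their stochastic variant.

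\paragraph*{Organization.}
Section~\ref{sec:background} fixes notation and Section~\ref{sec:sets} describes the polyhedral sets. Section~\ref{sec:mfvi} states the results and contains the comparison argument. The remaining calculations are in Appendix~\ref{app:proofs}.

\subsubsection*{Related work}

The polyhedral sets and the algorithm are due to JCP. Our optimization step (Section~\ref{sec:comp}) is essentially their argument, written for maps instead of measures. Their approximation argument has been adapted to radial families by \citet{GCFP}, and piecewise linear maps are used for structured families by \citet{SWZCP}. \citet{Nylof} extend Theorem~5.9 to a nodal basis, drawing on its original proof. They also handle the entropy by proximal steps, which makes the number of outer iterations independent of the mesh. We know of no earlier proof of Theorem~5.9 that avoids estimating the entropy.

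Several of our ingredients are known. \citet{SWGN} study MFVI as a convex problem over maps, through its first-order condition. Lemma~\ref{lem:identity} is the mean-field form of the computation behind the transport inequalities of \citet{Tal} and \citet{CE}. The slope bounds in Lemma~\ref{lem:reg} are the one-dimensional case of \citet{Caf}. The remaining bound there reflects the concavity of the isoperimetric profile of a log-concave law \citep{Bob}.

Proposition~\ref{prop:cea} borrows from the finite element method. It has the form of the lemma of \citet{Cea}, and $\hat T$ is a nonlinear analogue of the elliptic projection of \citet{Whe}. Harmonic averaging over cells is a classical device for one-dimensional elliptic equations \citep{BO}. What appears to be new is that it removes the entropy from the analysis of MFVI.

\section{Background on separable transport maps}\label{sec:background}

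Let $\rho=\cN(0,I_d)$, and let $\rho_1$ denote both $\cN(0,1)$ and its density. We write $\|\cdot\|$ for the norm of $L^2(\rho)$ or $L^2(\rho_1)$, and set
\begin{align*}
    \alpha\defeq1/\sqrt L\,,\qquad\beta\defeq1/\sqrt\ell\,.
\end{align*}
Constants in $O(\cdot)$ are universal, and $\widetilde O(\cdot)$ also hides logarithms.

We call $T:\R^d\to\R^d$ \emph{separable} if $T(x)=(T_1(x_1),\dots,T_d(x_d))$, where each $T_i$ is locally absolutely continuous and $T_i,T_i'\in L^2(\rho_1)$. Let $\cT$ be the convex set of separable maps whose slopes $T_i'$ are bounded below by a positive constant.

The quadratic cost is a sum over coordinates, and the monotone coupling is optimal on the line \citep[Chapter~2]{San}. Hence
\begin{align}\label{eq:isometry}
    W_2(S_\sharp\rho,T_\sharp\rho)=\|S-T\|\,,\qquad S,T\in\cT\,.
\end{align}
For $T\in\cT$, a change of variables shows that $\kl{T_\sharp\rho}{\pi}$ equals a constant plus
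\begin{align}\label{eq:F}
    \cF(T)\defeq\int V\circ T\dd\rho-\sum_{i=1}^d\int\log T_i'\dd\rho_1\,.
\end{align}
Since $-\log$ is convex, $\cF$ is $\ell$-strongly convex on $\cT$ with respect to $\|\cdot\|$.

\section{Polyhedral sets of product measures}\label{sec:sets}

We recall the constructions of JCP. A finite family $\cM$ of separable maps with non-decreasing coordinates generates the cone
\begin{align}\label{eq:cone}
    \cK(\cM)\defeq\Bigl\{\alpha\,\id+v+\sum_{S\in\cM}\lambda_SS\Bigm|v\in\R^d,\ \lambda\in\R_+^{\cM}\Bigr\}\subseteq\cT\,.
\end{align}
Fix a mesh size $\delta\in(0,1]$, and let $R$ be the smallest positive multiple of $\delta$ such that $e^{-R^2/2}\le\delta^4$. Cut $[-R,R]$ into $J=2R/\delta$ \emph{cells} $I=[a,a+\delta]$, whose endpoints we call \emph{knots}. From $R\le\delta+\sqrt{8\log(1/\delta)}$ we get $J=\widetilde O(1/\delta)$ and $R\delta\le3$. From $\rho_1(R+t)\le\delta^4\rho_1(t)$ for $t\ge0$ we get
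\begin{align}\label{eq:tails}
    \int(|x|-R)_+^2\dd\rho_1\le\delta^4\,,\qquad\rho_1(\{|x|>R\})\le\delta^4\,.
\end{align}

\paragraph*{The piecewise linear set.}
For each coordinate and each cell, the dictionary contains the ramp $\min\{1,(x_i-a)_+/\delta\}$, so $|\cM|=Jd$. Its cone $\Klin$ consists of the separable maps whose coordinates have a constant slope, at least $\alpha$, on each cell, and slope exactly $\alpha$ outside $[-R,R]$.

\paragraph*{The higher-order set.}
This polyhedron, $\Kcub$, is built from $|\cM|=(4J+1)\,d$ linear, piecewise quadratic, and piecewise cubic functions. It consists of the separable maps such that each $T_i'$ is continuous, is constant on both sides of $[-R,R]$, and is given on each cell by
\begin{align}\label{eq:cubic}
    T_i'(a+u\delta)=(1-u)\,s_{i,a}+u\,s_{i,a+\delta}+6u\,(1-u)\,c_{i,a}\,,\qquad0\le u\le1\,,
\end{align}
with $s_{i,a}\ge\alpha$ at every knot and $c_{i,a}\ge-\alpha/12$.\footnote{The display in JCP, Appendix~C.3, imposes $s_{i,a}\ge\alpha$ only at $a=\pm R$. The text after it requires this at every knot, so that the maps are increasing, and we follow the text.} All slopes are then at least $\alpha/2$.

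\medskip
Each of these sets is closed, convex, and finite-dimensional, and $\cF$ is continuous and strongly convex on it. So $\cF$ has a unique minimizer $\Td$ there, and we put $\pd\defeq(\Td)_\sharp\rho$.

\section{Guarantees for mean-field variational inference}\label{sec:mfvi}

\subsection{The mean-field solution}\label{sec:mf}

The facts in this subsection are standard \citep[see][]{LMY}. A minimizer $\pi^\star$ of~\eqref{eq:mfvi} exists, because the product measures form a weakly closed set and $\kl{\cdot}{\pi}$ has weakly compact sublevel sets. It has a finite second moment because $\pi$ has Gaussian tails. Define
\begin{align}\label{eq:U}
    U_i(x_i)\defeq\int V(x)\,\prod_{j\ne i}\pi_j^\star(\mathrm dx_j)+C_i\,,
\end{align}
with $C_i$ chosen so that $e^{-U_i}$ is a probability density. With the other marginals frozen, the objective in~\eqref{eq:mfvi} is $\kl{\mu_i}{e^{-U_i}}$ plus a constant. Therefore $\pi_i^\star=e^{-U_i}$. Differentiation under the integral gives $U_i\in C^2$ and $\ell\le U_i''\le L$.

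\subsection{Regularity of the transport map}\label{sec:reg}

Let $\tau_i$ be the increasing map that pushes $\rho_1$ to $\pi_i^\star$. It is the quantile function of $\pi_i^\star$ composed with the Gaussian distribution function, so it is $C^3$. The change of variables formula reads
\begin{align}\label{eq:w}
    w_i\defeq\rho_1/\tau_i'=e^{-U_i\circ\tau_i}\,.
\end{align}

\begin{lemma}[Regularity]\label{lem:reg}
For every $i$ and every $x\in\R$,
\begin{align*}
    \alpha\le\tau_i'(x)\le\beta\,,\qquad|(\log w_i)'(x)|\le1+|x|\,,\qquad|\tau_i''(x)|\le2\beta\,(1+|x|)\,.
\end{align*}
\end{lemma}

See Appendix~\ref{app:reg} for the proof. In particular, the separable map $T^\star$ with coordinates $\tau_1,\dots,\tau_d$ lies in $\cT$, and $T^\star_\sharp\rho=\pi^\star$.

\subsection{Approximating the mean-field solution with harmonic means}\label{sec:approx}

The two lemmas of this subsection are proved in Appendix~\ref{app:approx}. The first is an integration by parts. Let $h(u)\defeq u-1-\log u\ge0$.

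\begin{lemma}[Excess KL divergence]\label{lem:identity}
For every $T\in\cT$, we have $\cF(T)-\cF(T^\star)=\DV(T)+\DE(T)$, where
\begin{align*}
    \DV(T)&\defeq\int\bigl[V(T)-V(T^\star)-\langle\nabla V(T^\star),T-T^\star\rangle\bigr]\dd\rho\,,\\
    \DE(T)&\defeq\sum_{i=1}^d\int h(T_i'/\tau_i')\dd\rho_1\,.
\end{align*}
\end{lemma}

By~\ref{wc}, the potential part is comparable to the squared distance:
\begin{align}\label{eq:DV}
    \tfrac\ell2\,\|T-T^\star\|^2\le\DV(T)\le\tfrac L2\,\|T-T^\star\|^2\,.
\end{align}
(It follows that $\pi^\star$ is unique, since by Lemma~\ref{lem:reg} every minimizer comes from a map in $\cT$.)

We now minimize the entropy part over $\Klin$. It depends only on the slopes, and these are fixed outside $[-R,R]$. If $T_i$ has slope $s$ on a cell $I$, that cell contributes
\begin{align*}
    s\int_Iw_i\dd x-\rho_1(I)\log s+\text{const}\,.
\end{align*}
The minimum over $s>0$ is attained at
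\begin{align}\label{eq:harmonic}
    \hat s_{i,I}\defeq\frac{\rho_1(I)}{\int_I(1/\tau_i')\dd\rho_1}=\frac{\int_I\tau_i'\,w_i\dd x}{\int_Iw_i\dd x}\,.
\end{align}
This is a mean of $\tau_i'$, so it is at least $\alpha$. Let $\hat T\in\Klin$ be the map with these slopes and with $\hat T(0)=T^\star(0)$. Then $\hat T$ minimizes $\DE$ over $\Klin$, while $\Td$ minimizes $\DV+\DE$. Hence
\begin{align*}
    \DV(\Td)\le\DV(\hat T)+\DE(\hat T)-\DE(\Td)\le\DV(\hat T)\,.
\end{align*}
Applying~\eqref{eq:DV} to both ends, we obtain the key estimate.

\begin{proposition}[Comparison]\label{prop:cea}
The minimizer over $\Klin$ satisfies $\|\Td-T^\star\|\le\sqrt\kappa\,\|\hat T-T^\star\|$.
\end{proposition}

If $w_i$ were constant on each cell, $\hat T$ would interpolate $T^\star$ at the knots. By Lemma~\ref{lem:reg} it is nearly constant, and $\hat T$ has the same order of accuracy as the interpolant.

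\begin{lemma}[Accuracy of harmonic means]\label{lem:interp}
We have $\|\hat T-T^\star\|\le100\,\beta\sqrt d\,\delta^2$.
\end{lemma}

\begin{theorem}[Approximation]\label{thm:approx}
Assume~\ref{wc}, and let $0<\eps\le\sqrt{\kappa d}$.\footnote{For larger $\eps$ the empty dictionary suffices. Proposition~\ref{prop:cea} also holds with no cells, and then $|\hat T_i(x)-\tau_i(x)|\le\beta\,|x|$.}
\begin{enumerate}
    \item For the piecewise linear set, $\sqrt\ell\,W_2(\pd,\pi^\star)\le100\sqrt{\kappa d}\,\delta^2$. This is at most $\eps$ for a dictionary of size $|\cM|=\widetilde O(\kappa^{1/4}d^{5/4}/\eps^{1/2})$.
    \item For the higher-order set, $\sqrt\ell\,W_2(\pd,\pi^\star)\le21\,\kappa^{3/2}\sqrt d\,\delta^2$. This is at most $\eps$ for a dictionary of size $|\cM|=\widetilde O(\kappa^{3/4}d^{5/4}/\eps^{1/2})$.
\end{enumerate}
\end{theorem}

The first inequality follows at once from~\eqref{eq:isometry}, Proposition~\ref{prop:cea}, and Lemma~\ref{lem:interp}. The second is proved in Appendix~\ref{app:approx} and is not used later. The sizes follow from $|\cM|=\widetilde O(d/\delta)$.

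\begin{remark}
The order $\sqrt d\,\delta^2$ in the first part is optimal. Take $\pi=\nu^{\otimes d}$ with $\nu$ well-conditioned and not Gaussian. Then $\pi^\star=\pi$, and $|\tau_i''|$ is bounded away from zero on some interval. On each cell inside that interval, every affine function has squared $L^2(\rho_1)$ error at least $c_\nu\delta^5$. Summing over cells and coordinates gives $W_2(\pd,\pi^\star)\ge c_\nu'\sqrt d\,\delta^2$ for small $\delta$.
\end{remark}

\subsection{Computational guarantees}\label{sec:comp}

Let $\cK=\cK(\cM)$ be any cone of the form~\eqref{eq:cone}, and let $E$ be the span of $\cM$ and the constant maps. The regularity condition of JCP can be stated as follows.
\begin{enumerate}[label=$(\Upsilon)$,leftmargin=4em]
    \item\label{ups} For all $S\in E$, we have $\sum_{i=1}^d\|S_i'\|^2\le\Upsilon\,\|S\|^2$.
\end{enumerate}

Accelerated methods evaluate gradients at extrapolated points, which may lie outside $\cK$. We therefore extend $\cF$ from $\cK$ to the Euclidean space $(\alpha\,\id+E,\|\cdot\|)$. Let $\theta$ agree with $-\log$ on $[\alpha,\infty)$, and with the tangent line of $-\log$ at $\alpha$ elsewhere. Define $\bar\cF$ by~\eqref{eq:F} with $\theta$ in place of $-\log$.

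Set $M\defeq L\,(1+\Upsilon)$ and $q\defeq M/\ell=\kappa\,(1+\Upsilon)$. Starting from $S^{(0)}=T^{(0)}\in\cK$, accelerated projected gradient descent is the iteration
\begin{align}\label{eq:apgd}
\begin{aligned}
    T^{(t+1)}&=\proj_\cK\bigl(S^{(t)}-M^{-1}\,\nabla\bar\cF(S^{(t)})\bigr)\,,\\
    S^{(t+1)}&=T^{(t+1)}+\omega_t\,(T^{(t+1)}-T^{(t)})\,.
\end{aligned}
\end{align}
In the coordinates $(\lambda,v)$, this is Algorithm~1 of JCP applied to $\bar\cF$. It has two momentum rules. The \emph{variable} rule is $\omega_t=(\gamma_t-1)/\gamma_{t+1}$, where $\gamma_0=1$ and $\gamma_{t+1}=(1+\sqrt{1+4\gamma_t^2})/2$. We restart this rule from the current iterate every $\lceil4\sqrt q\,\rceil$ steps. The \emph{constant} rule is $\omega_t=(\sqrt q-1)/(\sqrt q+1)$, with no restarts. Write $\mu_t\defeq T^{(t)}_\sharp\rho$ and $\Delta\defeq\cF(T^{(0)})-\cF(\Td)$.

\begin{theorem}[Accelerated convergence]\label{thm:acc}
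Assume~\ref{wc} and~\ref{ups}.
\begin{enumerate}
    \item Under the variable rule, each round of $\lceil4\sqrt q\,\rceil$ steps at least halves $W_2(\mu_t,\pd)$. So for $0<\eps\le W_2(\mu_0,\pd)/2$, we reach $W_2(\mu_t,\pd)\le\eps$ with
    \begin{align*}
        t=O\Bigl(\sqrt{\kappa\,(1+\Upsilon)}\,\log\bigl(W_2(\mu_0,\pd)/\eps\bigr)\Bigr)\,.
    \end{align*}
    \item Under the constant rule, $\ell\,W_2^2(\mu_t,\pd)\le4\Delta\exp(-t/\sqrt q)$ for all $t$.
\end{enumerate}
\end{theorem}

\begin{corollary}[End-to-end guarantee]\label{cor:end}
Assume~\ref{wc}, and let $0<\eps\le\sqrt{\kappa d}$. The piecewise linear dictionary satisfies~\ref{ups} with $\Upsilon=12e^3/\delta^2$. Take $\delta^2=\eps/(200\sqrt{\kappa d})$, and start from $T^{(0)}=\alpha\,\id+v$ for any $v$ with $V(v)\le\min V+d$. Then either momentum rule reaches $\sqrt\ell\,W_2(\mu_t,\pi^\star)\le\eps$ with
\begin{align*}
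    t=O\bigl(\kappa^{3/4}d^{1/4}\eps^{-1/2}\log(2\kappa d/\eps)\bigr)\,.
\end{align*}
\end{corollary}

Both statements are proved in Appendix~\ref{app:comp}.

\section{Conclusion}

Comparing the KL minimizer with the minimizer of the entropy part reduces the approximation theorem for MFVI to calculus on the line. We do not know whether the factor $\sqrt\kappa$ in the first part of Theorem~\ref{thm:approx} is necessary. It would also be useful to find such a comparison map for radial families. There the entropy depends on the values of the map as well as its slopes, so our argument does not apply as it stands.

\appendix

\section{Proofs for Section~\ref{sec:mfvi}}\label{app:proofs}

When a coordinate $i$ is fixed, we write $U,\tau,w$ for $U_i,\tau_i,w_i$.

\subsection{Proofs for Section~\ref{sec:reg}}\label{app:reg}

The Gaussian Mills ratio $m(z)\defeq\int_0^\infty e^{-zt-t^2/2}\dd t$ is decreasing on $\R$. For $z\ge0$ it obeys the familiar bounds $z\,m(z)\le1\le(1+z)\,m(z)$.\footnote{Both follow from $\int_0^\infty(z+t)\,e^{-zt-t^2/2}\dd t=1$. For the second, add $\int_0^\infty(1-t)\,e^{-zt-t^2/2}\dd t\ge e^{-z}\int_0^\infty(1-t)\,e^{-t^2/2}\dd t>0$.}

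\begin{proof}[Proof of Lemma~\ref{lem:reg}]
Fix $x$ and a sign $\sigma\in\{\pm1\}$, and put $y=\tau(x)$ and $b=U'(y)$. The half-line $x+\sigma\R_+$ has the same mass under $\rho_1$ as $y+\sigma\R_+$ has under $e^{-U}$. Dividing both masses by $e^{-U(y)}=\rho_1(x)/\tau'(x)$ gives
\begin{align*}
    \tau'(x)\,m(\sigma x)=\int_0^\infty e^{U(y)-U(y+\sigma t)}\dd t\,.
\end{align*}
The exponent lies between $-\sigma bt-Lt^2/2$ and $-\sigma bt-\ell t^2/2$. Thus, for both signs,
\begin{align*}
    \alpha\,m(\sigma\alpha b)\le\tau'(x)\,m(\sigma x)\le\beta\,m(\sigma\beta b)\,.
\end{align*}
A sign with $\sigma\alpha b\le\sigma x$ gives $\tau'(x)\ge\alpha$. A sign with $\sigma\beta b\ge\sigma x$ gives $\tau'(x)\le\beta$. A sign with $\sigma b=|b|$ gives
\begin{align*}
    |(\log w)'(x)|=|b|\,\tau'(x)\le\frac{\beta|b|\;m(\beta|b|)}{m(|x|)}\le1+|x|\,.
\end{align*}
The last bound follows because $\tau''/\tau'=-x-(\log w)'$ by~\eqref{eq:w}.
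\end{proof}

\subsection{Proofs for Section~\ref{sec:approx}}\label{app:approx}

\begin{proof}[Proof of Lemma~\ref{lem:identity}]
Fix $i$ and let $g=T_i-\tau$. By~\eqref{eq:w}, $w'=-U'(\tau)\,\rho_1$. We integrate out the other coordinates using~\eqref{eq:U}, and then integrate by parts:
\begin{align*}
    \int\partial_iV(T^\star)\,g(x_i)\dd\rho=\int U'(\tau)\,g\dd\rho_1=\int w\,g'\dd x=\int\Bigl(\frac{T_i'}{\tau'}-1\Bigr)\dd\rho_1\,.
\end{align*}
There are no boundary terms, since $wg$, $w'g$, and $wg'$ are Lebesgue integrable by Lemma~\ref{lem:reg}. Summing over $i$ shows that the linear terms in $\DV(T)+\DE(T)$ cancel. What remains is $\cF(T)-\cF(T^\star)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:interp}]
Fix $i$ and let $g=\hat T_i-\tau$, so that $g(0)=0$. Take $|x|\le R$ and put $r=2+|x|$. Let $I$ be a cell that meets the segment from $0$ to $x$. On $I$, Lemma~\ref{lem:reg} gives $|\tau''|\le2\beta r$ and $|(\log w)'|\le r$. Since $\hat s_{i,I}$ is a mean of $\tau'$ over $I$, and since $1-e^{-u}\le u$, we have on $I$
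\begin{align*}
    |g'|\le2\beta r\delta\,,\qquad0\le1-\frac{w}{\max_Iw}\le r\delta\,.
\end{align*}
By~\eqref{eq:harmonic}, $\int_Ig'w\dd x=0$. Therefore
\begin{align*}
    \Bigl|\int_Ig'\dd x\Bigr|=\Bigl|\int_Ig'\,\Bigl(1-\frac{w}{\max_Iw}\Bigr)\dd x\Bigr|\le2\beta r^2\delta^3\,.
\end{align*}
The segment consists of at most $|x|/\delta$ full cells and part of one more. Hence $|g(x)|\le2\beta\delta^2\,(r^2|x|+r)\le2\beta\delta^2r^3$. Outside $[-R,R]$ we have $|g'|\le\beta$. So for all $x\in\R$,
\begin{align*}
    |g(x)|\le2\beta\delta^2\,(2+|x|)^3+\beta\,(|x|-R)_+\,.
\end{align*}
Minkowski's inequality, $\int x^6\dd\rho_1=15$, and~\eqref{eq:tails} give $\|g\|\le[2\,(2+15^{1/6})^3+1]\,\beta\delta^2\le100\,\beta\delta^2$. Now sum the squares over $i$.
\end{proof}

This completes the piecewise linear case. For the higher-order set, a direct estimate suffices, and the cubic terms can be set to zero.

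\begin{proof}[Proof of Theorem~\ref{thm:approx}, part 2]
Fix $i$ and let $p=U'(\tau)\,\tau'=-(\log w)'$. Differentiating $\tau''=(p-x)\,\tau'$ and using Lemma~\ref{lem:reg},
\begin{align*}
    |\tau'''|=\tau'\,\bigl|U''(\tau)\,(\tau')^2-1+(p-x)\,(2p-x)\bigr|\le7\beta\kappa\,(1+|x|)^2\,.
\end{align*}
Define $\tilde T\in\Kcub$ by taking $s_{i,a}=\tau_i'(a)$ and $c_{i,a}=0$ in~\eqref{eq:cubic}, with the translation chosen so that each $g_i=\tilde T_i-\tau_i$ has mean zero under $\rho_1$.

On a cell $I$, the function $\tilde T_i'$ is the linear interpolant of $\tau_i'$. Hence
\begin{align*}
    |g_i'(x)|\le\tfrac18\,\delta^2\max_I|\tau_i'''|\le\beta\kappa\delta^2\,(2+|x|)^2\,,\qquad x\in I\,.
\end{align*}
Outside $[-R,R]$ we have $|g_i'|\le\beta$. The Gaussian Poincar\'e inequality $\|g_i\|\le\|g_i'\|$ and~\eqref{eq:tails} now give
\begin{align*}
    \|g_i\|\le\|g_i'\|\le[(2+3^{1/4})^2\,\kappa+1]\,\beta\delta^2\le12\,\beta\kappa\delta^2\,.
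\end{align*}
Since $\log u\ge1-1/u$, we have $h(u)\le(u-1)^2/u$. As $\tilde T_i',\tau_i'\ge\alpha$, this yields $h(\tilde T_i'/\tau_i')\le L\,(g_i')^2$. By Lemma~\ref{lem:identity}, \eqref{eq:DV}, and $\cF(\Td)\le\cF(\tilde T)$,
\begin{align*}
    \ell\,\|\Td-T^\star\|^2\le2\,\DV(\tilde T)+2\,\DE(\tilde T)\le3Ld\,(12\,\beta\kappa\delta^2)^2\le(21\,\kappa^{3/2}\sqrt d\,\delta^2)^2\,.
\end{align*}
The claim follows from~\eqref{eq:isometry}.
\end{proof}

\subsection{Proofs for Section~\ref{sec:comp}}\label{app:comp}

We use two textbook rates. Let $f$ be $\ell$-strongly convex and $M$-smooth on a Euclidean space, let $q=M/\ell$, and let $z_*$ minimize $f$ over a nonempty closed convex set $K$. Run~\eqref{eq:apgd} on $f$ from $z_0\in K$, without restarts. Then, for $t\ge1$,
\begin{align}
    f(z_t)-f(z_*)&\le2M\,\|z_0-z_*\|^2/(t+1)^2\,,\label{eq:fista}\\
    f(z_t)-f(z_*)&\le(1-1/\sqrt q)^t\,\bigl(f(z_0)-f(z_*)+\tfrac\ell2\,\|z_0-z_*\|^2\bigr)\,,\label{eq:vfista}
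\end{align}
under the variable rule \citep[Theorem~4.4]{BT} and the constant rule \citep[Theorem~10.42]{Beck}, respectively. The restart argument below is also standard \citep[Chapter~10]{Beck}.

\begin{proof}[Proof of Theorem~\ref{thm:acc}]
The function $\theta$ is convex, and $\theta'$ is Lipschitz with constant $\alpha^{-2}=L$. So for $T\in\alpha\,\id+E$ and $S\in E$,
\begin{align*}
    \frac\ell2\,\|S\|^2\le\bar\cF(T+S)-\bar\cF(T)-\langle\nabla\bar\cF(T),S\rangle\le\frac L2\,\Bigl(\|S\|^2+\sum_{i=1}^d\|S_i'\|^2\Bigr)\le\frac M2\,\|S\|^2\,.
\end{align*}
Thus~\eqref{eq:fista} and~\eqref{eq:vfista} apply to $\bar\cF$, which equals $\cF$ on $\cK$. Strong convexity also gives
\begin{align}\label{eq:growth}
    \tfrac\ell2\,\|T-\Td\|^2\le\cF(T)-\cF(\Td)\,,\qquad T\in\cK\,.
\end{align}
By~\eqref{eq:fista} and~\eqref{eq:growth}, $t$ steps of the variable rule multiply the distance to $\Td$ by at most $2\sqrt q/(t+1)$. This is below $1/2$ when $t=\lceil4\sqrt q\,\rceil$. For the constant rule, apply~\eqref{eq:growth} on both sides of~\eqref{eq:vfista}. In each case,~\eqref{eq:isometry} converts the bound to $W_2$.
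\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:end}]
Let $g$ be a coordinate of a map in $E$. It is affine on each cell $I$, so $\int_I(g')^2\dd x\le12\,\delta^{-2}\int_Ig^2\dd x$. On a cell, $\rho_1$ varies by a factor of at most $e^{R\delta}\le e^3$. Since $g'=0$ outside $[-R,R]$, summing over cells proves~\ref{ups} with $\Upsilon=12e^3/\delta^2$. In particular, $\sqrt q=O(\kappa^{3/4}d^{1/4}\eps^{-1/2})$.

Next, $\cF(T^{(0)})\le V(v)+d/2-d\log\alpha$ by~\ref{wc}. Also, $\cF(\Td)\ge\cF(T^\star)\ge\min V-d\log\beta$ by Lemma~\ref{lem:reg}. Hence $\Delta\le d\,(3+\log\kappa)/2\le2\kappa d$, and~\eqref{eq:growth} gives $\ell\,W_2^2(\mu_0,\pd)\le4\kappa d$.

By Theorem~\ref{thm:acc}, either rule reaches $\sqrt\ell\,W_2(\mu_t,\pd)\le\eps/2$ in $O(\sqrt q\log(2\kappa d/\eps))$ steps. By Theorem~\ref{thm:approx}, $\sqrt\ell\,W_2(\pd,\pi^\star)\le\eps/2$. The triangle inequality finishes the proof.
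\end{proof}

\end{document}
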